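\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\V{{\mathbb V}}
\def\W{{\mathcal W}}
\def\E{{\mathcal E}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{Modular forms on exceptional groups and their monic Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a level one modular form on $G_2$ is determined by its Fourier coefficients at monogenic cubic rings, and we prove the corresponding statement for the quaternionic forms of $F_4$, $E_6$, $E_7$, $E_8$ and for $\Spin(4,n)$. The form need not be cuspidal or a Hecke eigenform. The reason is that the first Fourier-Jacobi coefficient of such a form never vanishes. At arbitrary level, the index of the first nonzero Fourier-Jacobi coefficient is bounded independently of the weight. For level one cusp forms on $G_2$ we then obtain an asymptotic formula for the mean square of the monogenic coefficients, in terms of the Petersson norm.
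\end{abstract}
\maketitle

\section{Introduction}
A holomorphic modular form on a group of higher rank is determined by a proper subset of its Fourier coefficients. For level one Siegel modular forms of genus two, Zagier \cite{Zag} showed that the primitive coefficients suffice. For cusp forms, Saha \cite{Saha} showed that those of fundamental discriminant suffice. The quaternionic groups carry no holomorphic forms, but they do carry modular forms with scalar Fourier coefficients, by the work of Gan-Gross-Savin \cite{GGS}, Wallach \cite{Wal} and Pollack \cite{PolG2,PolFE}. So one can ask for these groups too which coefficients determine the form.

Two results in this direction are known to us. On $G_2$, where the coefficients are indexed by integral binary cubic forms, Gan-Gross-Savin \cite[Theorem 16.12]{GGS} proved that a nonzero level one cuspidal Hecke eigenform has a nonzero primitive coefficient. On $\Spin(4,4)$, McGlade \cite[Theorem 1.1]{McG} recently proved the full analogue of Zagier's theorem, by an argument which, as he notes, does not extend to $G_2$.

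We prove the analogue of Zagier's theorem for $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ and $\Spin(4,n)$, $n\geq 3$, with ``primitive'' replaced by the much more restrictive condition ``monic''. For $G_2$, this means that the coefficients at the rings $\Z[x]/(x^3+bx^2+cx+d)$ determine the form.

What lies behind this is that, on these groups, a nonconstant function of level one has a nonzero Fourier-Jacobi coefficient of index one. For Siegel modular forms that is false, as one sees by squaring a cusp form. The proof is short. We move the Fourier coefficients along a two-dimensional unipotent group by a copy of $\SL_2(\Z)$, a device that goes back to Piatetski-Shapiro and Shalika and appears for $G_2$ in \cite{GGS,MS}. We then apply the Heisenberg commutation relation to the nonzero coefficient of least index.

A quantitative form of the same argument gives the size of the monic coefficients of a cusp form on $G_2$. We prove an asymptotic formula for their mean square, which is an analogue of Rankin's theorem \cite{Ran}. As in the classical case, it comes from the equidistribution of a horosphere. The horosphere sees binary cubics with every leading coefficient, and the main step is a sieve that isolates the monic ones. The archimedean part of the proof uses Wallach's multiplicity one theorem \cite{Wal} and Pollack's formula for the generalized Whittaker function \cite{PolG2}. We do not prove the analogue of Saha's theorem: the monogenic rings we find are not shown to be maximal.

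Section \ref{sec:group} fixes notation for $G_2$ and records two lemmas on commutators. Section \ref{sec:MF} recalls the Fourier expansion and states the results. Theorems \ref{thm:monic} and \ref{thm:FJ}, on non-vanishing, are proved in section \ref{sec:FJ}. Theorem \ref{thm:MS}, on the mean square, has a global part, in section \ref{sec:global}, and an archimedean part, in section \ref{sec:arch}.

\section{The group $G_2$ and its unipotent subgroups}\label{sec:group}
Put $e(u)=e^{2\pi i u}$. We write $G=G_2(\R)$ for the split group, $\Gamma=G_2(\Z)$, and $\Gamma(n)$ for the principal congruence subgroups. For a subgroup $S$ defined over $\Z$ we put $[S]=S(\Z)\backslash S(\R)$. All such quotients below have finite volume, and we give them volume one.

\subsection{The two maximal parabolic subgroups}
Let $\alpha$ and $\beta$ be the long and the short simple root, let $\tilde\alpha=2\alpha+3\beta$, and let $x_r(u)$ be the root subgroups attached to a Chevalley basis. Abbreviate
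\[x(u)=x_{\alpha+3\beta}(u)=\exp(uX),\qquad z(u)=x_{\tilde\alpha}(u).\]
Let $H_\alpha$ and $H_\beta$ be the copies of $\SL_2$ attached to the simple roots, with $x_\alpha$ and $x_\beta$ upper triangular.

The Heisenberg parabolic is $MN$. Here $N$ contains the positive root subgroups other than $x_\beta$, its center is $Z=\{z(u)\}$, and $M\simeq\GL_2$ contains $H_\beta$. Let $\nu$ be the character by which $M$ acts on $Z$. It is trivial on $H_\beta$, and the modulus character is $|\nu|^3$.

The other maximal parabolic has unipotent radical $N'$, which contains the positive root subgroups other than $x_\alpha$. The center of $N'$ is $U=\{x(u)z(u')\}$, and $H_\alpha$ acts on $U$ by the standard representation.

\subsection{Binary cubic forms}
Let $W$ be the space of real binary cubics $f=ax^3+bx^2y+cxy^2+dy^3$. It parametrizes the unitary characters of $N$, by
\[\psi_f\left(x(u_0)x_{\alpha+2\beta}(u_1)x_{\alpha+\beta}(u_2)x_\alpha(u_3)\right)=e(au_0+bu_1+cu_2+du_3).\]
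The character $\psi_f$ is trivial on $N(\Z)$ exactly when $f$ is integral. For $m\in M$, define $f\cdot m$ by $\psi_{f\cdot m}(n)=\psi_f(mnm^{-1})$. We choose the signs in the Chevalley basis so that $f\cdot x_\beta(s)=f(x+sy,y)$. The quantities
\[I(f)=b^2-3ac,\qquad J(f)=2b^3-9abc+27a^2d\]
are invariant under these translations. The discriminant $\Delta$ satisfies
\[27a^2\Delta(f)=4I(f)^3-J(f)^2,\qquad \Delta(f\cdot m)=\nu(m)^2\Delta(f).\]
The group $M$ acts transitively on $W^+=\{\Delta>0\}$. We call $f$ \emph{monic} if $a=1$. The cubic ring attached to a monic integral $f$ is $\Z[x]/(f(x,1))$.

\subsection{Commutators}
For $\gamma\in H_\beta$, over $\R$ or over $\Q_p$, put $x^\gamma(u)=\gamma^{-1}x(u)\gamma$.

\begin{lemma}\label{lem:comm}
The commutator of $x^\gamma(u)$ and $x^{\gamma'}(u')$ is $z(\pm D^3uu')$, where $D$ is the determinant of the bottom rows of $\gamma$ and $\gamma'$.
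\end{lemma}
\begin{proof}
As $H_\beta$ centralizes $Z$, we may assume $\gamma=1$. Then $\pm D$ is the lower left entry of $\gamma'$. The vector $X$ is a highest weight vector in the symmetric cube representation $N/Z$ of $H_\beta$, so the coordinate of $\Ad(\gamma')^{-1}X$ on the root $\alpha$ is $\pm D^3$. The other root spaces of $N$ commute with $X$.
\end{proof}

The first part of the next lemma is a form of the discrete uncertainty principle; compare \cite{DS}.

\begin{lemma}\label{lem:UP}
\begin{enumerate}
\item Let $A,B$ be unitary operators with $AB=\zeta BA$, where $\zeta$ is a primitive $n$th root of unity. If $E$ and $E'$ are the orthogonal projections onto an eigenspace of $A$ and an eigenspace of $B$, then $\|EE'\|\leq n^{-1/2}$.
\item For finitely many orthogonal projections $E_i$, one has $\|\sum_iE_i\|\leq\max_i\sum_j\|E_iE_j\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The operators $B^jEB^{-j}$, $0\leq j<n$, project onto distinct eigenspaces of $A$. If $\xi$ is an eigenvector of $B$, its $n$ projections have the same norm, so $n\|E\xi\|^2\leq\|\xi\|^2$. This proves (1). For (2), let $C\xi=(E_i\xi)_i$. Then $C^*C=\sum_iE_i$, while $CC^*$ is the block matrix $(E_iE_j)$, to which we apply Schur's test.
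\end{proof}

\section{Modular forms and monic coefficients}\label{sec:MF}
This section collects what we need about the Fourier expansion, and then gives the precise statements.

\subsection{The Fourier expansion on $G_2$}\label{subsec:FE}
Let $K$ be the maximal compact subgroup of $G$, and $\V_k$ its representation of dimension $2k+1$ that comes from the long root $\mathrm{SU}(2)$. A level one modular form of weight $k\geq1$ is a smooth $K$-equivariant function $F:\Gamma\backslash G\to\V_k^\vee$ of moderate growth that is killed by the Schmid operator. For a function $\varphi$ on $\Gamma\backslash G$ and an integral $f$, put
\[\varphi_f(g)=\int_{[N]}\varphi(ng)\overline{\psi_f(n)}\,dn.\]

Pollack \cite{PolG2,PolFE} proved the following. If $f\neq0$, then $F_f$ vanishes unless $f$ lies in the closure of $W^+$, and in that case $F_f=a_F(f)\W_f$ for a scalar $a_F(f)$ and an explicit function $\W_f$. One has
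\begin{equation}\label{eqn:homog}
\W_f(mg)=\nu(m)^k|\nu(m)|\,\W_{f\cdot m}(g)\qquad(m\in M).
\end{equation}
Up to nonzero constants and factors of modulus one, the components of $\W_f(1)$ are the Bessel functions $K_j(2\pi|f(i,1)|)$, $|j|\leq k$. Consequently,
\begin{equation}\label{eqn:pos}
f\mapsto\|\W_f(1)\|^2\ \text{ is continuous and positive on }\ \overline{W^+}\setminus\{0\}.
\end{equation}

For $k\geq2$, let $\pi$ be the quaternionic discrete series with minimal $K$-type $\V_k$, and $\pi^\infty$ its space of smooth vectors. Wallach's theorem \cite{Wal} states that the space of continuous $(N,\psi_f)$-equivariant functionals on $\pi^\infty$ has dimension one if $\Delta(f)>0$, and is zero if $\Delta(f)<0$. For $f\in W^+$ we take the basis $\ell_f$ with $\ell_f(gv)=\W_f(g)(v)$ for $v\in\V_k$. By \eqref{eqn:homog},
\begin{equation}\label{eqn:ell}
\ell_f(mv)=\nu(m)^k|\nu(m)|\,\ell_{f\cdot m}(v)\qquad(m\in M,\ v\in\pi^\infty).
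\end{equation}

As in \cite{GGS}, a level one cusp form of weight $k\geq 2$ is a $G$-map $v\mapsto\varphi^v$ from $\pi$ to $L^2_{\mathrm{cusp}}(\Gamma\backslash G)$. We identify it with the function $F(g)(v)=\varphi^v(g)$, $v\in\V_k$. These forms make up a finite-dimensional space $S_k$, with Petersson norm $\langle F,F\rangle=\int_{[G]}\|F(g)\|^2dg$. For $v\in\pi^\infty$, the function $\varphi^v$ and all its right derivatives are bounded. Its coefficient $\varphi^v_f$ vanishes unless $f\in W^+$, and then
\begin{equation}\label{eqn:coef}
\varphi^v_f(g)=a_F(f)\ell_f(gv).
\end{equation}

\subsection{The other quaternionic groups}
Let $G_{\mathcal J}$ be the identity component of the real points of the quaternionic group attached in \cite{PolFE} to a rational cubic norm structure $\mathcal J$ with positive definite trace form, or of an isogenous group. This covers $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ and $\Spin(4,n)$ for $n\geq3$. The $\Z/3$-grading of the Lie algebra provides a long root subgroup $\SL_3$. Put $u_{ij}(s)=1+sE_{ij}\in\SL_3$. The Heisenberg subgroup $N_{\mathcal J}$ contains $u_{12}$ and $u_{23}$, and its center and commutator subgroup is $u_{13}$.

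Modular forms on $G_{\mathcal J}$ are defined as above. For each nontrivial character $\chi$ of $N_{\mathcal J}$, the integral $F_\chi$ is again a scalar $a_F(\chi)$ times a fixed function \cite{PolFE}. We call $\chi$ \emph{monic} if $\chi(u_{23}(s))=e(s)$. In the usual parametrization of the characters by $(a,b,c,d)\in\Q\oplus\mathcal J\oplus\mathcal J^\vee\oplus\Q$, this says $a=1$. For $G_2$ we take $u_{23}=x$, which recovers the previous definition.

\subsection{The theorems}
\subsubsection{Non-vanishing}
The first result needs less than level one.

\begin{theorem}\label{thm:monic}
Let $F$ be a modular form of weight $k\geq1$ for an arithmetic subgroup of $G_{\mathcal J}$ that contains $\SL_3(\Z)$. If $a_F(\chi)=0$ for all monic $\chi$, then $F=0$. In particular, a level one modular form on $G_2$ is determined by its Fourier coefficients at monogenic cubic rings.
\end{theorem}

A monic index is primitive, so this contains the theorems of \cite{GGS} and \cite{McG} quoted in the introduction. It follows from a statement about arbitrary functions.

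\begin{theorem}\label{thm:FJ}
Let $\Lambda$ be a lattice in a connected simple Lie group $\mathcal G$ with finite center. Suppose given a nontrivial homomorphism $\SL_3(\R)\to\mathcal G$ that maps the principal congruence subgroup of level $L$ into $\Lambda$. For a continuous function $\varphi$ on $\Lambda\backslash\mathcal G$, define the Fourier-Jacobi coefficients
\[\varphi_m(g)=\int_0^1\varphi(u_{13}(Ls)g)e(-ms)\,ds.\]
If $\varphi_m=0$ for $1\leq m\leq L^5$, then $\varphi$ is constant.
\end{theorem}

The theorem applies to the highest root subgroup of every simple Chevalley group of rank at least two that is not of type $C_n$, $n\geq2$. For $\Sp_{2n}$ there is no such bound, since the $r$th power of a Siegel cusp form has no Fourier-Jacobi coefficient of index less than $r$.

\subsubsection{The mean square}
Let $\mathcal M$ be the set of monic integral $f$ with $\Delta(f)>0$, taken modulo $x\mapsto x+y$. Both $a_F(f)$ and $I(f)$ are functions on $\mathcal M$, and so is
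\[j(f)=\frac{J(f)}{2I(f)^{3/2}}\in(-1,1).\]
Let $T_p$ be the Hecke operator that averages over $G_2(\Z_p)\tilde\alpha^\vee(p)G_2(\Z_p)$, normalized to fix the constants. We will see that
\[\E=\prod_p(1-T_p)\]
converges to a positive definite operator on $S_k$. On an eigenform with Satake parameters $s_p$, the eigenvalue of $T_p$ is $(p^3\tr(s_p)-1)/(p+p^2+\dots+p^6)$, with the trace taken in the seven-dimensional representation \cite{Gro}.

\begin{theorem}\label{thm:MS}
For each $k\geq2$ there is a constant $C_k>0$ with the following property. If $F\in S_k$ is nonzero and $-1\leq j_1<j_2\leq1$, then as $Y\to\infty$,
\[\sum_{\substack{f\in\mathcal M,\ I(f)\leq Y\\ j_1\leq j(f)\leq j_2}}|a_F(f)|^2\ \sim\ C_k\,\langle\E F,F\rangle\,Y^{3k+1}\int_{j_1}^{j_2}(1-j^2)^{k-1/2}\,dj.\]
\end{theorem}

The number of $f\in\mathcal M$ with $I(f)\leq Y$ has order $Y^{5/2}$. So the theorem says that, on average over monic cubics of any given shape, $|a_F(f)|^2$ is a fixed positive multiple of $\Delta(f)^{k-1/2}$. This is the power of the discriminant that occurs in Gross's conjecture on lifts from $\mathrm{PGL}_2$; see \cite{BHLS}. For comparison, the Hecke bound of \cite{GGS} is $|a_F(f)|^2\ll\Delta(f)^{k+1}$.

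\section{The first Fourier-Jacobi coefficient}\label{sec:FJ}
Nothing in this section is needed for Theorem \ref{thm:MS}, but it shows the mechanism in its simplest form.

\subsection{Moving the index}
Keep the notation of Theorem \ref{thm:FJ}. For $(d,m)\in\Z^2$, put
\[\varphi_{(d,m)}(g)=\int_0^1\varphi_m(u_{23}(Ls)g)e(-ds)\,ds,\]
and define $\varphi'_{(d,m)}$ in the same way with $u_{12}$ in place of $u_{23}$.

\begin{lemma}\label{lem:move}
Let $(d,m)\neq(0,0)$ and $c=\gcd(d,m)$. If $\varphi_{(d,m)}$ or $\varphi'_{(d,m)}$ is nonzero, then $\varphi_{m'}\neq0$ for some $m'$ with $1\leq m'\leq cL$.
\end{lemma}
\begin{proof}
The upper left $\SL_2$ acts on the abelian group $u_{23}u_{13}$ by the standard representation. Its principal congruence subgroup of level $L$ acts transitively on the primitive vectors in each class modulo $L$. Hence, if $w_0\equiv w_1\pmod L$ are primitive, then $\varphi_{cw_0}$ and $\varphi_{cw_1}$ are left translates of each other.

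Write $(d,m)=c(d_0,m_0)$, and choose $m_1\equiv m_0\pmod L$ with $1\leq m_1\leq L$. Since $\gcd(d_0,m_1,L)=1$, some $d_1\equiv d_0\pmod L$ is prime to $m_1$. If $\varphi_{(d,m)}\neq0$, then $\varphi_{(cd_1,cm_1)}\neq0$, and so $\varphi_{cm_1}\neq0$. For $\varphi'_{(d,m)}$, use the lower right $\SL_2$.
\end{proof}

\subsection{The least index}
\begin{proof}[Proof of Theorem \ref{thm:FJ}]
Suppose first that $\varphi_m=0$ for all $m\neq0$. Then the closed subgroup of left translations fixing $\varphi$ contains $\Lambda$ and $u_{13}(\R)$. Its Lie algebra is nonzero and stable under $\Lambda$, so it is the whole Lie algebra by the Borel density theorem. Thus $\varphi$ is constant.

Otherwise, by Lemma \ref{lem:move}, there is a least $m>0$ with $\varphi_m\neq0$. We must show $m\leq L^5$. If $\varphi_{(d,m)}$ or $\varphi'_{(d,m)}$ is nonzero, then $m\leq L\gcd(d,m)$ by the same lemma. The fraction $d/m$ therefore has denominator at most $L$, which leaves at most $L^2$ values for $e(d/m)$.

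Let $N_3$ be the upper unipotent subgroup of $\SL_3(\R)$, and $N_3(L)$ the lattice generated by the $u_{ij}(L)$, $i<j$. Let $\mathcal H$ be the subspace of $L^2(N_3(L)\backslash N_3)$ on which $u_{13}(Ls)$ acts by $e(ms)$. The commutators of $u_{23}(L/m)$ and $u_{12}(L/m)$ with $N_3(L)$ lie in $u_{13}(L^2m^{-1}\Z)$, which acts trivially on $\mathcal H$. So left translation by these two elements defines unitary operators $A$ and $B$ on $\mathcal H$. They satisfy $AB=e(\pm L/m)BA$, and this root of unity has order $n\geq m/L$.

Choose $g$ so that $\xi(u)=\varphi_m(ug)$ is a nonzero element of $\mathcal H$. The operator $A$ multiplies the Fourier component $\varphi_{(d,m)}$ by $e(d/m)$, and $B$ does the same to $\varphi'_{(d,m)}$. Hence $\xi=\sum_iE_i\xi=\sum_jE'_j\xi$, with at most $L^2$ eigenprojections $E_i$ of $A$ and at most $L^2$ eigenprojections $E'_j$ of $B$. By Lemma \ref{lem:UP}(1),
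\[\|E_i\xi\|\leq n^{-1/2}\sum_j\|E'_j\xi\|\leq n^{-1/2}L\|\xi\|.\]
Squaring and summing over $i$ gives $n\leq L^4$. Thus $m\leq L^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monic}]
Let $\varphi$ be a component of $F$, and take $L=1$. Expanding $\varphi_0$ along the abelian group $N_{\mathcal J}/u_{13}(\R)$, we see that the Fourier components of $\varphi_{(1,0)}$ are the $\varphi_\chi$ with $\chi$ monic. Hence $\varphi_{(1,0)}=0$. Every $\varphi_{(d,1)}$ is a left translate of $\varphi_{(1,0)}$, so $\varphi_1=0$. By Theorem \ref{thm:FJ}, $F$ is constant. Its value is then fixed by the maximal compact subgroup, and so is zero.
\end{proof}

\section{The horospherical integral}\label{sec:global}
We return to $G_2$. Throughout this section, $\varphi$ is a smooth function on $\Gamma\backslash G$ of mean zero, bounded together with all its right derivatives. Implied constants may depend on $\varphi$.

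\subsection{The global integral}
For $w=(d,m)\in\Z^2$, let $\varphi_w$ be the Fourier coefficient of $\varphi$ for the character $x(u)z(u')\mapsto e(du+mu')$ of $U$. As before, $\varphi_m$ denotes the coefficient along $Z$. For $t\geq2$, let $a_t$ be the element of the torus with $\alpha(a_t)=1$ and $\beta(a_t)=t^{-1}$. It commutes with $H_\alpha$, and $\nu(a_t)=t^{-3}$. For $h\in H_\alpha$, put
\[R_t(w,h)=\int_{[N']}|\varphi_w(nha_t)|^2\,dn.\]
By Parseval's identity, $\sum_wR_t(w,h)\leq\sup|\varphi|^2$. The global integral is
\[\mathcal I_t(\varphi)=\int_{[H_\alpha]}\ \sum_{w\text{ primitive}}R_t(w,h)\,dh.\]

\begin{proposition}\label{prop:global}
As $t\to\infty$, $\mathcal I_t(\varphi)\to\zeta(2)^{-1}\langle\E\varphi,\varphi\rangle$.
\end{proposition}

To prove this we sieve out the imprimitive $w$. Let $\Pi_p$ be the average of the left translations by $U(p^{-1}\Z)/U(\Z)$, so that $\Pi_p\varphi=\sum_{p|w}\varphi_w$.

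\subsection{A local estimate}
By strong approximation, we may regard $\varphi$ as a $G_2(\widehat\Z)$-fixed vector in the space $L^2_0$ of functions of mean zero on $G_2(\Q)\backslash G_2(\A)$. There $\Pi_p$ is the orthogonal projection onto the vectors fixed by $U(p^{-1}\Z_p)$. Every element of $U(p^{-1}\Z_p)\setminus U(\Z_p)$ is conjugate under $H_\alpha(\Z_p)$ to $z(1/p)$, which lies in the double coset that defines $T_p$. So the compression of $1-\Pi_p$ to the $G_2(\Z_p)$-fixed vectors is $(1-p^{-2})(1-T_p)$. In particular,
\begin{equation}\label{eqn:euler}
\Big\|\prod_{p\leq P}(1-\Pi_p)\varphi\Big\|^2=\Big\langle\prod_{p\leq P}(1-p^{-2})(1-T_p)\varphi,\varphi\Big\rangle.
\end{equation}

\begin{lemma}\label{lem:local}
If $p\geq17$ and $\xi\in L^2_0$ is a unit vector fixed by $G_2(\Z_p)$, then $\|\Pi_p\xi\|^2\leq4p^{-3/2}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the spectral measure of $\xi$ for $U(\Q_p)$. It is an $\SL_2(\Z_p)$-invariant probability measure on the set of $(d,m)\in\Z_p^2$. It has no atom at the origin, by the Howe-Moore theorem \cite{HM}, since $L^2_0$ has no nonzero $G_2(\Q_p)$-fixed vector. Put $\epsilon=\|\Pi_p\xi\|^2=\sigma(p\Z_p^2)$. The invariance gives
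\[\sigma\{p\,|\,m\}\leq\epsilon+\frac1p,\qquad\sigma\{1\leq\val(m)\leq\val(d)\}=\frac{p\,\epsilon}{p+1}.\]

For $r\geq1$, let $\mathcal H_r\subset L^2_0$ be the spectral subspace $\val(m)=r$ for $Z(\Q_p)$. The component $\xi_r$ of $\xi$ in $\mathcal H_r$ is fixed by $H_\beta(\Z_p)$. For $\gamma\in H_\beta(\Z_p)$, let $E^\gamma$ be the projection of $\mathcal H_r$ onto the vectors fixed by $x^\gamma(p^{-r})$. Then $\|E^\gamma\xi_r\|^2=\sigma\{r=\val(m)\leq\val(d)\}$ for every $\gamma$.

Take $p+1$ elements $\gamma$ whose bottom rows are distinct in $\mathbf P^1(\mathbf F_p)$. By Lemma \ref{lem:comm}, the commutator of two of the $x^\gamma(p^{-r})$ acts on $\mathcal H_r$ with eigenvalues that are primitive $p^r$th roots of unity. Applying Lemma \ref{lem:UP}(1) on each eigenspace, we get $\|E^\gamma E^{\gamma'}\|\leq p^{-1/2}$. By Lemma \ref{lem:UP}(2),
\[(p+1)\,\sigma\{r=\val(m)\leq\val(d)\}\leq(1+p^{1/2})\|\xi_r\|^2.\]
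Summing over $r$ gives $p\epsilon\leq(1+p^{1/2})(\epsilon+1/p)$. Thus $\epsilon\leq2p^{-1/2}(\epsilon+1/p)$, and $2p^{-1/2}\leq1/2$.
\end{proof}

It follows that $\|T_p\|\ll p^{-3/2}$ on functions of mean zero, so the product $\E$ converges. Each $T_p$ is a self-adjoint average of unitary operators. A vector fixed by $T_p$ is therefore fixed by the whole double coset, and vanishes by the Howe-Moore theorem. As the $T_p$ commute and $S_k$ is finite-dimensional, $\E$ is positive definite on $S_k$.

\subsection{Small primes}
These are handled by effective equidistribution. We recall the proof, which is Margulis's thickening argument (see \cite{KM}), in order to display the dependence on the level. Let $\|\Phi\|_{C^A}$ be the sum of the supremum norms of the right derivatives of $\Phi$ of order at most $A$, with respect to a fixed basis of the Lie algebra.

\begin{lemma}\label{lem:equi}
There are absolute constants $A,\delta>0$ such that, for every smooth $\Phi$ on $\Gamma(q)\backslash G$ that is left $N'(\Z)$-invariant,
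\[\int_{[N']}\Phi(nha_t)\,dn=\mathrm{mean}(\Phi)+O\left(q^At^{-\delta}\|\Phi\|_{C^A}\right),\]
uniformly for $h$ in a compact subset of $H_\alpha$.
\end{lemma}
\begin{proof}
As $h$ commutes with $a_t$, we may absorb it into $\Phi$. Choose $\eta\in C_c^\infty(N')$ whose $N'(\Z)$-translates sum to $1$. Choose also a smooth probability density $\eta_\epsilon$ on the $\epsilon$-ball in the parabolic opposite to $N'$. The map $b\mapsto a_t^{-1}ba_t$ does not expand this parabolic. So the integral equals
\[\iint\Phi(nba_t)\eta(n)\eta_\epsilon(b)\,dn\,db+O(\epsilon\|\Phi\|_{C^1}).\]
The double integral is the matrix coefficient at $a_t$, in $L^2(\Gamma(q)\backslash G)$, of $\Phi$ against a function of integral one whose Sobolev norms are bounded by powers of $q/\epsilon$. Since $G$ is simple of rank two, the matrix coefficients at $a_t$ of all its unitary representations without fixed vectors are bounded by a fixed negative power of $t$ times Sobolev norms of fixed order \cite{Cow}. Now take $\epsilon$ to be a small negative power of $t$.
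\end{proof}

\subsection{Large primes}
The vectors $w$ that contribute have size about $t^3$, so their prime divisors can lie far beyond the range of Lemma \ref{lem:equi}. For these primes we use the commutation relation.

\begin{lemma}\label{lem:tail}
Let $\Omega\subset H_\alpha$ be compact, and let $\mathcal B_P$ be the set of nonzero $w\in\Z^2$ divisible by a prime $p>P$. Uniformly in $P,t\geq2$,
\[\int_\Omega\sum_{w\in\mathcal B_P}R_t(w,h)\,dh\ll\left(P^{-1/2}+t^{-1}\right)\log t.\]
\end{lemma}
\begin{proof}
Suppose $p>P$ divides $w=(d,m)$. The Weyl element of $H_\alpha(\Z)$ exchanges $d$ and $m$ up to sign. At the cost of enlarging $\Omega$ and a factor $2$, we may therefore restrict to those $w$ with $\val_p(m)\leq\val_p(d)$ for some such $p$. Then $m\neq0$, and the exact power $q$ of $p$ in $m$ divides $d$. Enlarging $\Omega$ again, we may replace $h$ by $x_\alpha(u)h$ and average over $u\in[0,1]$. It suffices to bound this average for each $h$. We absorb $h$ into $\varphi$, which is harmless since the bounds below depend only on finitely many of the norms $\|\varphi\|_{C^A}$.

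Write $a_t=b_tc_t$ with $b_t=\beta^\vee(t^{-1/2})\in H_\beta$. Then $c_t$ commutes with $H_\beta$. Let $\mathcal H_m\subset L^2([N])$ be the subspace on which $z(u)$ acts by $e(mu)$. For $g\in H_\beta$, define $\xi_m(g)\in\mathcal H_m$ by
\[\xi_m(g)(n)=\varphi_m(ngc_t).\]
For $\gamma\in H_\beta(\Z)$, left translation by $x^\gamma(1/q)$ is a unitary operator on $\mathcal H_m$, because $q|m$. Let $E_q^\gamma$ be the projection onto its fixed vectors, and $E_q=E_q^1$. The products $N'x_\alpha(\R)$ and $Nx_\beta(\R)$ are both equal to the maximal unipotent subgroup. So the quantity to be estimated is at most
\begin{equation}\label{eqn:tail}
\sum_{m\neq0}\ \sum_q\ \int_0^1\|E_q\xi_m(x_\beta(s)b_t)\|^2\,ds,
\end{equation}
where $q$ runs over the powers of primes $p>P$ that exactly divide $m$.

Fix $m$ and $q$. The points $x_\beta(s)b_t$ form a closed horocycle of height $1/t$ in $H_\beta=\SL_2(\R)$. Apply the Sobolev inequality on a ball of fixed size around each of them. This bounds the integral in \eqref{eqn:tail} by a constant times
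\[\frac1t\sum_D\int_{x_\beta(\Z)\backslash H_\beta}\mathbf 1\left(\mathrm{Im}(g\cdot i)\geq\tfrac1{2t}\right)\|E_q\xi^D_m(g)\|^2\,dg.\]
Here $D$ runs over a basis of the right derivatives along $H_\beta$ of order at most two, and $\xi^D_m$ is formed from $D\varphi$. For $\gamma\in H_\beta(\Z)$, the invariance of $\varphi$ gives $\|E_q\xi^D_m(\gamma g)\|=\|E^\gamma_q\xi^D_m(g)\|$. The expression is thus
\begin{equation}\label{eqn:fold}
\frac1t\sum_D\int_{[H_\beta]}\sum_\gamma\|E^\gamma_q\xi^D_m(g)\|^2\,dg,
\end{equation}
where $\gamma$ runs over the cosets in $x_\beta(\Z)\backslash H_\beta(\Z)$ whose bottom row $\rho$ satisfies $|\rho g|^2\leq2t$.

A plane lattice of covolume $V$ has $O(1+t/V)$ primitive vectors of squared length at most $2t$. So there are $O(t)$ cosets $\gamma$, and $O(1+t/p)$ of them have bottom row over any given point of $\mathbf P^1(\mathbf F_p)$. If $\gamma$ and $\gamma'$ lie over different points, then by Lemma \ref{lem:comm} the two translations commute up to a primitive $q$th root of unity. This is where we use that $q$ divides $m$ exactly. By Lemma \ref{lem:UP},
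\[\Big\|\sum_\gamma E^\gamma_q\Big\|\ll1+\frac tp+\frac t{q^{1/2}}\ll 1+tP^{-1/2}.\]
Insert this into \eqref{eqn:fold} and sum over $m$ and $q$. With $\omega(m)$ the number of prime factors of $m$, we find that \eqref{eqn:tail} is
\[\ll\left(P^{-1/2}+t^{-1}\right)\sum_D\int_{[H_\beta]}\sum_{m\neq0}\omega(m)\|\xi^D_m(g)\|^2\,dg.\]

By Parseval's identity, $\sum_m\|\xi^D_m(g)\|^2\ll1$. At the point $ngc_t$, the left derivative along $Z$ is $t^3$ times the right derivative, so also $\sum_mm^2\|\xi^D_m(g)\|^2\ll t^6$. Since $\omega(m)\ll\log t+m^2t^{-6}$, the lemma follows.
\end{proof}

\subsection{The limit}
\begin{proof}[Proof of Proposition \ref{prop:global}]
Fix $P\geq17$, and fix a compact subset $\Omega$ of a fundamental domain for $H_\alpha(\Z)$ whose complement has measure at most $\epsilon$. The complement contributes $O(\epsilon)$ to $\mathcal I_t(\varphi)$.

Put $\varphi^{(P)}=\prod_{p\leq P}(1-\Pi_p)\varphi$. Apply Lemma \ref{lem:equi} to $|\varphi^{(P)}|^2$. It shows that the sum of $R_t(w,h)$ over the $w$ divisible by no prime $p\leq P$ tends to $\|\varphi^{(P)}\|^2$, uniformly on $\Omega$.

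The imprimitive $w$ in this sum lie in $\mathcal B_P$. Put $P_1=(\log t)^3$. The function $\Pi_p\varphi$ has level a fixed power of $p$, and its derivatives obey the same bounds as those of $\varphi$. By Lemmas \ref{lem:local} and \ref{lem:equi}, the $w$ divisible by a prime in $(P,P_1]$ contribute at most
\[\sum_{P<p\leq P_1}\left(\|\Pi_p\varphi\|^2+O\big(p^{O(1)}t^{-\delta}\big)\right)=O(P^{-1/2})+o(1).\]
By Lemma \ref{lem:tail}, the $w\in\mathcal B_{P_1}$ contribute $O((\log t)^{-1/2})$. Therefore
\[\limsup_{t\to\infty}\left|\mathcal I_t(\varphi)-\|\varphi^{(P)}\|^2\right|\ll\epsilon+P^{-1/2},\]
with a constant independent of $\Omega$ and $P$. Let $\epsilon\to0$ and $P\to\infty$, and use \eqref{eqn:euler}.
\end{proof}

\section{Archimedean analysis}\label{sec:arch}
Fix a nonzero $F\in S_k$. We apply Proposition \ref{prop:global} to all the functions $\varphi^v$ at once, and deduce Theorem \ref{thm:MS}. The letters $c_1,c_2,\dots$ denote positive constants that depend only on $k$.

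\subsection{Unfolding}
Let $\mathcal I_t(v,v')$ be the Hermitian form on $\pi^\infty$ that polarizes $\mathcal I_t(\varphi^v)$. The operator $\E$ commutes with $G$. So Proposition \ref{prop:global} and Schur's lemma give
\begin{equation}\label{eqn:limit}
\lim_{t\to\infty}\mathcal I_t(v,v')=\kappa\langle v,v'\rangle,\qquad\kappa=\frac{\langle\E F,F\rangle}{(2k+1)\zeta(2)}.
\end{equation}

On the half-space $a>0$ of $W$ we use the coordinates $(a,b,I,J)$. Put $Y=t^4$, and define measures on the $(I,J)$-plane and on this half-space by
\[\sigma_Y=Y^{-3k-1}\sum_{f\in\mathcal M}|a_F(f)|^2\,\delta_{(I(f)/Y,\;J(f)/Y^{3/2})},\qquad d\mu_t=a^{-2k-1}\,da\,db\,d\sigma_Y.\]
Let $r_\theta\in H_\alpha$ be the rotation by $\theta$.

\begin{lemma}\label{lem:unfold}
One has
\[\mathcal I_t(v,v')=c_1\int_0^{2\pi}\int_W\ell_f(r_\theta v)\overline{\ell_f(r_\theta v')}\,d\mu_t(f)\,d\theta.\]
\end{lemma}
\begin{proof}
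It suffices to take $v=v'$, so that all terms are nonnegative. The primitive $w$ form one orbit of $H_\alpha(\Z)$, and the stabilizer of $(1,0)$ is $x_\alpha(\Z)$. Unfold, and write $h=x_\alpha(u)\alpha^\vee(y)r_\theta$ with $y>0$. Then $dh$ is a constant multiple of $y^{-2}\,du\,d^\times y\,d\theta$. The integrals over $[N']$ and $u$ combine into an integral over $[N]$ and over $x_\beta(s)$, $s\in[0,1]$. Parseval's identity on $[N]$ turns $|\varphi^v_{(1,0)}|^2$ into the sum of $|\varphi^v_f|^2$ over the monic integral $f$.

Put $\tau=\alpha^\vee(y)a_t$. Unfolding the integer translations and using \eqref{eqn:ell} and \eqref{eqn:coef}, we find that $\mathcal I_t(v,v)$ is a constant times
\[\sum_{f\in\mathcal M}|a_F(f)|^2\int_0^{2\pi}\int_0^\infty\int_\R\nu(\tau)^{2k+2}\,|\ell_{f\cdot x_\beta(s)\tau}(r_\theta v)|^2\,y^{-2}\,ds\,d^\times y\,d\theta.\]
Now $\alpha(\tau)=y^2$ and $\beta(\tau)=(yt)^{-1}$. So $\tau$ multiplies the four coefficients of a cubic by $y^{-1}t^{-3}$, $t^{-2}$, $yt^{-1}$ and $y^2$, and $\nu(\tau)=yt^{-3}$. The coordinates of $f\cdot x_\beta(s)\tau$ are therefore
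\[a=y^{-1}t^{-3},\qquad b=(b(f)+3s)t^{-2},\qquad I=I(f)t^{-4},\qquad J=J(f)t^{-6}.\]
In these variables, $\nu(\tau)^{2k+2}y^{-2}\,ds\,d^\times y=\frac13t^{-12k-4}a^{-2k-1}\,da\,db$, as required.
\end{proof}

Recall that $\mathcal I_t(v,v)\leq\sup|\varphi^v|^2$. The lemma and the Sobolev inequality on the circle thus give, for every $v\in\pi^\infty$,
\begin{equation}\label{eqn:bounded}
\sup_t\int_W\sup_\theta|\ell_f(r_\theta v)|^2\,d\mu_t(f)<\infty.
\end{equation}

\subsection{A Plancherel formula}
Let $df$ denote Lebesgue measure on $W$.

\begin{lemma}\label{lem:planch}
For $v,v'\in\pi^\infty$ one has the identity of absolutely convergent integrals
\[\int_\R\langle z(u)v,v'\rangle\,du=c_2\int_{W^+}\ell_f(v)\overline{\ell_f(v')}\,\Delta(f)^{k-1/2}\,df.\]
\end{lemma}
\begin{proof}
As $\pi$ is a discrete series, its smooth matrix coefficients lie in Harish-Chandra's Schwartz space and depend continuously on the two vectors. In particular they are integrable over $N$; see \cite[Chapter 7]{WalRRG}. On $U\simeq\R^2$, Harish-Chandra's function $\Xi$ is $O((1+|u|)^{-3+\epsilon})$. So the matrix coefficients are also integrable over $U$ and over $Z$, locally uniformly under translation.

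Thus $\Psi(n)=\int_\R\langle nz(u)v,v'\rangle\,du$ is continuous and integrable on $N/Z$. Its Fourier transform is
\[B_f(v,v')=\int_N\langle nv,v'\rangle\overline{\psi_f(n)}\,dn.\]
By Wallach's theorem, this vanishes if $\Delta(f)<0$, and equals $c(f)\ell_f(v)\overline{\ell_f(v')}$ for some scalar $c(f)$ if $\Delta(f)>0$. We have $B_f(mv,mv')=|\nu(m)|^3B_{f\cdot m}(v,v')$. Comparing with \eqref{eqn:ell} gives $c(f\cdot m)=|\nu(m)|^{2k-1}c(f)$. Hence $c(f)$ is a constant multiple of $\Delta(f)^{k-1/2}$.

When $v=v'$, the function $\Psi$ is positive definite. Indeed, it is the limit of $\lambda^{-1}\langle nv^\lambda,v^\lambda\rangle$ as $\lambda\to\infty$, where $v^\lambda=\int_0^\lambda z(u)v\,du$. So $B_f(v,v)$ is nonnegative and integrable in $f$. Fourier inversion and polarization give the identity, with a constant $c_2\geq0$.

It remains to see that $c_2\neq0$. If $v\neq0$, the Fourier transform of $\langle uv,v\rangle$ on $U$ is continuous and not identically zero. So it is nonzero at some $(d,m)\neq(0,0)$. Replacing $v$ by a suitable $r_\theta v$, we may assume $m=0$. Then $\Psi$ is not identically zero for $v'=v$.
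\end{proof}

\subsection{The computation}
We first remove the average over $\theta$ from Lemma \ref{lem:unfold}. The element $r_\pi=\alpha^\vee(-1)$ lies in $M$, and changes the sign of $a$. Let $\tilde\mu_t$ be the sum of $\mu_t$ and its image under $r_\pi$.

\begin{lemma}\label{lem:theta}
For $v,v'\in\pi^\infty$,
\[\lim_{t\to\infty}\int_W|a|\,\ell_f(v)\overline{\ell_f(v')}\,d\tilde\mu_t(f)=c_3\kappa\int_{W^+}a^2\,\ell_f(v)\overline{\ell_f(v')}\,\Delta(f)^{k-1/2}\,df.\]
\end{lemma}
\begin{proof}
Choose an even Schwartz function $\eta$ on $\R$ with $\eta(0)=1$ and with $\hat\eta$ compactly supported. For $\lambda\geq1$, put
\[v_\lambda=\int_\R\eta(u/\lambda)\,z(u)Xv\,du\in\pi^\infty.\]
The element $r_\theta$ acts on $U$ by a rotation, and $\psi_f(x(u)z(u'))=e(au)$. Therefore
\[\ell_f(r_\theta Xv)=2\pi ia\cos\theta\,\ell_f(r_\theta v),\qquad\ell_f(r_\theta v_\lambda)=\lambda\hat\eta(\lambda a\sin\theta)\,\ell_f(r_\theta Xv).\]
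Put $\Phi_f(\theta)=\ell_f(r_\theta v)\overline{\ell_f(r_\theta v')}$. By Lemma \ref{lem:unfold},
\[\mathcal I_t(v_\lambda,Xv')=4\pi^2c_1\int_W\int_0^{2\pi}\lambda\hat\eta(\lambda a\sin\theta)\,a^2\cos^2\theta\,\Phi_f(\theta)\,d\theta\,d\mu_t(f).\]

The inner integral is $a(\Phi_f(0)+\Phi_f(\pi))+O(\lambda^{-1}\|\Phi_f\|_{C^1})$, uniformly in $a>0$. When $\lambda a$ is large, this follows by substituting $\lambda a\sin\theta$ for $\theta$ near $0$ and near $\pi$, since $\int\hat\eta=1$. When $\lambda a$ is bounded, the integral and the main term are each of the size of the error. By \eqref{eqn:bounded}, applied to $v$, $v'$ and their derivatives in $\theta$, the integral of $\|\Phi_f\|_{C^1}$ against $\mu_t$ is bounded independently of $t$. By \eqref{eqn:ell}, $\Phi_f(\pi)=\Phi_{f\cdot r_\pi}(0)$. Hence, uniformly in $t$,
\[\mathcal I_t(v_\lambda,Xv')=4\pi^2c_1\int_W|a|\,\ell_f(v)\overline{\ell_f(v')}\,d\tilde\mu_t(f)+O(\lambda^{-1}).\]

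As $t\to\infty$, the left side tends to $\kappa\langle v_\lambda,Xv'\rangle$ by \eqref{eqn:limit}. As $\lambda\to\infty$, this tends to $\kappa\int_\R\langle z(u)Xv,Xv'\rangle\,du$. Now apply Lemma \ref{lem:planch}, and use $\ell_f(Xv)=2\pi ia\,\ell_f(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MS}]
In Lemma \ref{lem:theta} take $v=nv'$ with $n\in N$, so that $\ell_f(v)=\psi_f(n)\ell_f(v')$. Sum over an orthonormal basis of vectors $v'\in\V_k$. We find that the Fourier transforms of the finite positive measures $|a|\,\|\W_f(1)\|^2\,d\tilde\mu_t$ on $W$ converge pointwise to that of the finite measure
\[c_3\kappa\,a^2\,\|\W_f(1)\|^2\,\Delta(f)^{k-1/2}\,\mathbf 1_{W^+}\,df.\]
By L\'evy's continuity theorem, the measures themselves converge weakly.

All these measures are supported on $\overline{W^+}$. On the part of this set where $a>0$, the function $a\|\W_f(1)\|^2$ is continuous and positive by \eqref{eqn:pos}, so we may divide by it. Thus
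\[d\mu_t\longrightarrow c_3\kappa\,a\,\Delta(f)^{k-1/2}\,\mathbf 1_{W^+}\,df\]
against continuous functions of compact support in the half-space $a>0$. There we have $df=(81a^3)^{-1}\,da\,db\,dI\,dJ$ and $\Delta=(4I^3-J^2)/(27a^2)$. So both sides contain the factor $a^{-2k-1}\,da\,db$. Cancelling it, we obtain
\[d\sigma_Y\longrightarrow c_4\kappa\,\max(4I^3-J^2,0)^{k-1/2}\,dI\,dJ\]
against continuous functions of compact support on $\R^2$.

The region $0\leq I\leq1$, $2j_1I^{3/2}\leq J\leq2j_2I^{3/2}$ is compact, and its boundary has measure zero for the limit. Its $\sigma_Y$-measure is $Y^{-3k-1}$ times the sum in the theorem. Substituting $J=2jI^{3/2}$, its limit measure is
\[\frac{2^{2k}c_4\,\kappa}{3k+1}\int_{j_1}^{j_2}(1-j^2)^{k-1/2}\,dj.\]
With the value of $\kappa$ from \eqref{eqn:limit}, this is the assertion.
\end{proof}

\end{document}
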